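\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Stacked triangulations of polytopes]
{Stacked triangulations of polytopes need not be shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge 7$ we construct a $3$-stacked simplicial $d$-polytope
whose stacked triangulation is not shellable. For every $d\ge 5$ we
construct a $2$-stacked one whose stacked triangulation does not embed
in the boundary of any simplicial $(d+1)$-polytope. This disproves
conjectures of Bagchi and Datta and of McMullen on the equality case of
the generalized lower bound theorem.
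\end{abstract}

\maketitle

\section{Introduction}

A simplicial $d$-ball is {\em $k$-stacked} if all its interior faces
have dimension at least $d-k$. A simplicial $d$-polytope $P$ is
$k$-stacked if it is triangulated by such a ball, with boundary complex
$\bd P$. The generalized lower bound theorem says that $g_{k+1}(P)\ge 0$
for $k+1\le d/2$, with equality if and only if $P$ is $k$-stacked. It
was conjectured by McMullen and Walkup \cite{MW}. The inequality is due
to Stanley \cite{St} and the equality case to Murai and Nevo \cite{MN}.

When $2k<d$ the $k$-stacked triangulation is unique, and we call it
{\em the stacked triangulation} of $P$. McMullen \cite{Mc} conjectured
that it is always {\em regular}, meaning that its facets are the domains
of linearity of a convex function. Bagchi and Datta \cite{BD} made the
weaker conjecture that it is {\em shellable}. Both statements are easy
for $k\le 1$. We refer to the last section of \cite{MN} for a discussion
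of the two conjectures. Nonshellable stacked balls of high dimension can
be obtained by joining Rudin's ball \cite{Ru} with a simplex, but the
boundaries of these balls are not polytopal.

In this note we show that both conjectures are false. Following
Bj\"orner and Farley \cite{BF}, call an isomorphism from a $d$-ball onto
a subcomplex of the boundary of a simplicial $(d+1)$-polytope a
{\em polytopal embedding}. Every regular triangulation has one.

\begin{thm}\label{main}
\mbox{}
\begin{enumerate}
\item[(i)] For every $d\ge 7$ there is a $3$-stacked $d$-polytope with
$5d-12$ vertices whose stacked triangulation is not shellable.
\item[(ii)] For every $d\ge 5$ there is a $2$-stacked $d$-polytope with
$2d+2$ vertices whose stacked triangulation has no polytopal embedding.
\end{enumerate}
\end{thm}

So regularity fails for all $2\le k<d/2$, and it cannot be restored by
choosing another realization of the polytope. Shellability fails for all
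$3\le k<d/2$. We do not decide shellability for $k=2$.

In \cite{BF} a complex is
recognized as a ball with polytopal boundary and a polytopal embedding,
and the McMullen--Walkup relation carries information from the boundary
to the ball. Here we design a
ball with the desired defect and make its boundary convex. The ball then
dictates the $g$-vector and the stacked triangulation of the polytope.
Part (ii) shows that the first of the two convexity properties in
\cite{BF} does not imply the second, even for $2$-stacked balls.

There are four steps, Propositions \ref{known}--\ref{two}. The first
collects known results, and the other three appear to be new. Their
cyclic pattern is modelled on the standard nonregular triangulation of
two nested triangles, see \cite{DRS}. The obstruction to shelling is of
the kind used by Rudin \cite{Ru}, and the obstruction to embedding is a
higher-dimensional version of the one in Barnette's sphere \cite{Ba}.

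\section{On the $h$-vectors of stacked balls}

Our references for polytopes, shellings and triangulations are the books
\cite{DRS, Z}. When convenient we replace a $d$-polytope by a pointed
cone in $\R^{d+1}$, and its vertices by vectors spanning the extreme rays.

Let $\De$ be a $d$-ball with $f_i$ faces of dimension $i$. Its
$h$-vector is given by
$\sum_i f_{i-1}x^{d+1-i}=\sum_i h_i(x+1)^{d+1-i}$, and $h_{d+1}=0$. The
$g$-vector of the sphere $\bd\De$ consists of the first differences of
the $h$-vector of $\bd\De$. McMullen and Walkup \cite{MW} proved that
\begin{equation}\label{MW}
h_i(\De)-h_{d+1-i}(\De)=g_i(\bd\De).
\end{equation}
The next two facts can be found in \cite{Mc} and \cite[\S 2]{MN}:
\begin{equation}\label{stacked}
\mbox{\em $\De$ is $k$-stacked if and only if $h_i(\De)=0$ for all $i>k$.}
\end{equation}
\begin{equation}\label{unique}
\mbox{\em If $2k<d$, a $k$-stacked $d$-ball is determined by its boundary.}
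\end{equation}
Together, (\ref{MW}), (\ref{stacked}) and (\ref{unique}) give the following.

\begin{prop}\label{known}
Let $\De$ be a $k$-stacked triangulation of a simplicial $d$-polytope
$P$, where $2k<d$. Then $g_i(P)=h_i(\De)$ for $i\le d/2$, and these
numbers vanish for $i>k$. For $k\le k'<d/2$, the only $k'$-stacked ball
with boundary $\bd P$ is $\De$. \hfill$\Box$
\end{prop}

A {\em shelling} is an ordering of the facets in which each facet has a
unique minimal face that lies in no earlier facet, called its
{\em restriction}. The number of restrictions of size $i$ is $h_i$. A
shelling of a complex induces a shelling of the link of each face.

To recognize triangulations we use a standard criterion
\cite[\S 4.5]{DRS}. Let $\mathcal T$ be a family of $d$-simplices with
vertices in a finite set $A\subset\R^d$. Then $\mathcal T$ triangulates
$\conv A$ provided that
\begin{enumerate}
\item[(T1)] each $(d-1)$-face of a member of $\mathcal T$ either is a
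facet of $\conv A$, or belongs to exactly two members, which lie on
opposite sides of it;
\item[(T2)] some point in general position lies in exactly one member.
\end{enumerate}
Condition (T2) holds if some facet of $\conv A$ contains only $d$ points
of $A$ and belongs to exactly one member: take a point of $\conv A$ near
the barycenter of that facet.

\section{Thickening a $3$-ball}

Let $A\subset\R^3$ be a finite set such that $Q=\conv A$ is a
$3$-polytope, each facet of which contains exactly three points of $A$.
A {\em bipyramidal subdivision} is a polytopal subdivision $S$ of $Q$,
with vertex set $A$, whose $3$-cells are tetrahedra and bipyramids over
triangles. We identify cells with their vertex sets.

A bipyramid $C$ consists of an equator $X_C$ of three vertices and a set
$Y_C$ of two apexes. Let $\la_C$ be its affine dependence, positive on
$X_C$ and negative on $Y_C$. Cutting every bipyramid into the three
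tetrahedra $C\setminus\{\xi\}$, $\xi\in X_C$, gives a triangulation
$T(S)$ of $Q$.

For an affine dependence $\la$ and a function $\om\colon A\to\R$, put
$\la(\om)=\sum_p\la(p)\om(p)$. Let $W$ be an interior triangle of $S$,
and let $\xi,\eta\notin W$ be vertices of the two cells containing $W$,
one from each. There is an affine dependence $\la$ on
$W\cup\{\xi,\eta\}$, unique up to scaling, that is positive at $\xi$ and
$\eta$. We call $\om$ {\em admissible} if $\la(\om)>0$ for all such $W$,
$\xi$ and $\eta$.

\begin{prop}\label{thick}
Let $\om_1,\dots,\om_n$ be admissible, $n\ge 1$. Suppose that for each
bipyramid $C$ the numbers $\la_C(\om_1),\dots,\la_C(\om_n)$ are nonzero
and at most one of them is negative. Then there is a simplicial
$(n+3)$-polytope with $|A|+n$ vertices that has a $3$-stacked
triangulation in which $T(S)$ is the link of a face.
\end{prop}

\begin{proof}
For nonzero $t\in\R^n_{\ge 0}$ the function $\om_t=\sum_j t_j\om_j$ is
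admissible. Let $\hat\om_t\colon Q\to\R$ be equal, on each cell of $S$,
to the lower convex envelope of the values of $\om_t$ at the vertices of
that cell. This function is continuous, is convex on each cell, and by
admissibility is strictly convex across each interior triangle of $S$.
Hence it is convex on $Q$, and it is the lower convex envelope of
$\om_t$ on all of $A$. Its domains of linearity are the tetrahedra of
$S$ and, for each bipyramid $C$,
\begin{equation}\label{domains}
\begin{array}{ll}
\mbox{the sets $C\setminus\{\xi\}$ with $\xi\in X_C$}
   & \mbox{if $\la_C(\om_t)>0$,}\\
\mbox{the sets $C\setminus\{\eta\}$ with $\eta\in Y_C$}
   & \mbox{if $\la_C(\om_t)<0$,}\\
\mbox{the set $C$} & \mbox{if $\la_C(\om_t)=0$.}
\end{array}
\end{equation}

Identify $p\in A$ with the vector
$(1,p,\om_1(p),\dots,\om_n(p))\in\R^4\oplus\R^n$, and let
$E=\{e_1,\dots,e_n\}$ be the standard basis of the second summand. The
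cone $P$ spanned by $A\cup E$ is pointed and has dimension $n+4$. For a
bipyramid $C$, the only linear dependence on $C\cup E$ is
\begin{equation}\label{dep}
\sum_{p\in C}\la_C(p)\,p-\sum_{j=1}^n\la_C(\om_j)\,e_j=0,
\end{equation}
and none of its coefficients is zero.

\smallskip
{\em The faces of $P$.} A nonzero linear form that is nonnegative on $P$
can be written $(x,y)\mapsto t\cdot y-\ell(x)$, with $t\ge 0$. The
generators on which it vanishes form a set
\begin{equation}\label{faces}
G\cup\{e_j : t_j=0\}.
\end{equation}
Here $G$ is a proper face of $Q$ if $t=0$, and a face of a domain of
linearity of $\hat\om_t$ if $t\ne 0$. All such sets occur. They are
linearly independent: either $G$ is a simplex, or $G$ is a bipyramid and
some $e_j$ is missing. So $P$ is simplicial. Every generator lies in
some set (\ref{faces}), and is therefore a vertex.

\smallskip
{\em The triangulation.} For a face $G$ of $S$, let $P_G$ be the cone
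spanned by $G\cup E$. Consider the fibers of $P_G$ and of $P$ over
$(1,x)$, where $x\in\conv G$. Both are polyhedra in $\R^n$ with
recession cone $\R^n_{\ge 0}$. For nonzero $t\ge 0$, the minimum of
$t\cdot y$ on either of them is $\hat\om_t(x)$. So the two fibers are
equal, and $P_G$ is the part of $P$ that lies over the cone on $G$. It
follows that the cones $P_G$ subdivide $P$.

If $G$ is a tetrahedron, then $P_G$ is a simplicial cone. If $C$ is a
bipyramid, let $E_C^+$ and $E_C^-$ be the sets of $e_j$ with
$\la_C(\om_j)>0$ and $\la_C(\om_j)<0$, respectively. The two sides of
(\ref{dep}) are $X_C\cup E_C^-$ and $Y_C\cup E_C^+$. Triangulate $P_C$
by the sets obtained from $C\cup E$ by deleting one element of
$X_C\cup E_C^-$. The proper faces of $P_C$ are simplicial, so these
pieces fit together to form a triangulation $\De$ of $P$. The link of
$E$ in $\De$ is $T(S)$.

\smallskip
{\em The interior faces.} The facets of $\De$ have $n+4$ vertices, so we
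must show that each face $F$ with $|F|\le n$ lies in $\bd P$. The face
$E$ lies in $\bd P$, and we may assume that $e_j\notin F$ for some $j$.
If $F\cap A$ is a simplex of $S$, then $F$ is contained in a set
(\ref{faces}) with $t=e_j$.

Otherwise $F\subseteq C\cup E$ for a bipyramid $C$. By construction $F$
misses some $\xi\in X_C\cup E_C^-$. Since $|Y_C\cup E_C^+|\ge n+1$, it
also misses some $\eta\in Y_C\cup E_C^+$. These two elements are not
both in $C$, for then $F\cap A$ would lie in a triangle of $S$. If
exactly one of them is in $E$, take it as $t$. If both are in $E$, take
for $t$ a positive combination of them with $\la_C(\om_t)=0$. In each
case, (\ref{domains}) shows that $C\setminus\{\xi,\eta\}$ is a domain of
linearity of $\hat\om_t$. So again $F$ is contained in a set
(\ref{faces}).
\end{proof}

One may think of $\om_1,\dots,\om_n$ as voters, each of whom chooses a
triangulation of every bipyramid. Each voter's choices form a regular
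triangulation, while $T(S)$ records the decisions of the majority. As in
Condorcet's paradox, these decisions can be cyclic.

\section{A nonshellable $3$-ball}

\begin{prop}\label{ball}
For every $n\ge 4$ there is a bipyramidal subdivision $S$ with $4n+3$
vertices such that
\begin{enumerate}
\item[(i)] $T(S)$ is not shellable,
\item[(ii)] there are functions $\om_1,\dots,\om_n$ as in
Proposition \ref{thick}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be an antiprism over an $n$-gon, with a low pyramid erected on
each of its two $n$-gons. Its vertices are $v_m$, with $m$ taken modulo
$2n$, and two poles. Write $s_m$ for the pole adjacent to $v_m$. We
regard the facets of $B$ as ordered triples
$$(v_{m-2},v_{m-1},v_m)\qquad\mbox{and}\qquad(s_m,v_{m-2},v_m).$$
The two facets containing an edge order its endpoints in the same way.
By inspection,
\begin{equation}\label{first}
\mbox{\em if $(u,v,w)$ is a facet, then $v$ comes first in the other
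facet containing $vw$.}
\end{equation}

For each facet $\beta$, let $\phi_\beta$ be an affine function that is
zero on $\beta$ and negative inside $B$. The vertex $v=v_m$ lies in five
facets and comes first in exactly one of them. Their normals span the
extreme rays of a pointed cone, so any one of them can be strictly
separated from the others. Hence there is a vector $r_v$ along which
$\phi_\beta$ decreases if $v$ is first in $\beta$, and increases if $v$
is second or third. Put $v'=v+\ep r_v$, where $\ep>0$ is small. Let $A$
consist of the vertices of $B$, the $2n$ points $v_m'$, and an interior
point $o$ of $B$. To each facet $\beta=(u,v,w)$ we attach two cells,
$$\{o,u,v,w\}\qquad\mbox{and}\qquad C_\beta=\{u,v,w,v',w'\}.$$
We check in three steps that they form a bipyramidal subdivision.

\smallskip
{\em The cells $C_\beta$.} Write $\phi_\beta(v')=\ep a_\beta$ and
$\phi_\beta(w')=\ep b_\beta$, so that $a_\beta,b_\beta>0$. The vector
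$b_\beta r_v-a_\beta r_w$ is parallel to $\beta$, so it equals
$c_uu+c_vv+c_ww$ with $c_u+c_v+c_w=0$. This gives the affine dependence
\begin{equation}\label{bip}
a_\beta w'+(b_\beta+\ep c_v)\,v+\ep c_u\,u
   = b_\beta v'+(a_\beta-\ep c_w)\,w .
\end{equation}
Let $\gamma$ be the other facet containing $vw$. By (\ref{first}),
$\phi_\gamma(v')<0<\phi_\gamma(w')$. Since $\phi_\gamma(u)<0$, applying
$\phi_\gamma$ to (\ref{bip}) shows that $c_u>0$. So $C_\beta$ is a
bipyramid with equator $\{u,v,w'\}$ and apexes $v'$ and $w$. Its facets
are $\beta$, the three {\em walls} $uvv'$, $uww'$, $vww'$, and the two
{\em outer triangles} $uv'w'$, $vv'w'$.

\smallskip
{\em The outer triangles.} As $\ep\to 0$, the plane of an outer triangle
tends to a supporting plane $\phi=0$ of $B$. For $uv'w'$ we have
$\phi=\phi_\beta$. For $vv'w'$, the function $\phi$ is the positive
combination of $\phi_\beta$ and $\phi_\gamma$ that is constant along
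$r_v$, and the plane meets $B$ in the edge $vw$. Every point of $A$
outside the triangle tends to a point where $\phi<0$, with the following
exceptions: $v$, $w$ and $u'$ (if it exists) in the first case, and $w$
in the second. Each exception differs from a vertex of the triangle by
$\ep$ times a fixed vector along which $\phi$ decreases. So for small
$\ep$ the outer triangles are facets of $Q=\conv A$ that contain no
further points of $A$. By (\ref{first}), each belongs to only one cell.

\smallskip
{\em The walls.} Let $xy$ be an edge of $B$, with $x$ before $y$, and
let $\beta$ and $\gamma$ now be the two facets containing it. The wall
$xyy'$ belongs to $C_\beta$ and $C_\gamma$ and to no other cell. Take
$\xi\in C_\beta$ and $\eta\in C_\gamma$ outside the wall. The affine map
$\Phi=(\phi_\beta,\phi_\gamma)$ vanishes exactly on the line $xy$, and
$\Phi(y')/\ep$ is a fixed vector with signs $(+,+)$. Either $\Phi(\xi)$
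tends to a vector with signs $(0,-)$, or $\xi=x'$. In the second case,
(\ref{first}) shows that $\Phi(\xi)/\ep$ is a fixed vector with signs
$(+,-)$ and that $\eta\ne x'$. The same holds for $\eta$, with the
coordinates interchanged. In all cases $\Phi(y')$, $\Phi(\xi)$ and
$\Phi(\eta)$ positively span $\R^2$ for small $\ep$. Therefore
\begin{equation}\label{wall}
\mbox{\em the affine dependence on $\{x,y,y',\xi,\eta\}$ is positive at
$y'$, $\xi$ and $\eta$.}
\end{equation}
In particular, $C_\beta$ and $C_\gamma$ lie on opposite sides of the wall.

The tetrahedra containing $o$ triangulate $B$, and $\beta$ separates $o$
from $v'$ and $w'$. So (T1) and (T2) hold once each bipyramid is cut
into three tetrahedra. Our cells thus form a bipyramidal subdivision
$S$, and the facets of $Q$ are precisely the outer triangles.

\smallskip
(i) Suppose that $T(S)$ has a shelling. Let $F$ be its last tetrahedron,
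and let $(u,v,w)$ be the facet of $B$ whose two cells include $F$. Then
$w\in F$. The vertex $w$ lies on $\bd Q$, since it is second in some
facet of $B$, and so its link is a $2$-ball. Neither $uv'w'$ nor $vv'w'$
contains $w$, so the three triangles of $F$ at $w$ are interior. In the
induced shelling of the link of $w$, all three edges of the last
triangle therefore lie in earlier triangles. This gives a restriction of
size $3$, whereas $h_3=0$ for a $2$-ball.

\smallskip
(ii) Let $\om$ be zero on the vertices of $B$, positive at the points
$v_m'$, and negative but close to zero at $o$. Then $\om$ is admissible.
At the walls this follows from (\ref{wall}), at the triangles $oxy$ from
the convexity of $B$, and at the facets of $B$ from the smallness of
$\om(o)$. By (\ref{bip}), for $\beta=(u,v,w)$ we may take
$$\la_{C_\beta}(\om)=a_\beta\,\om(w')-b_\beta\,\om(v').$$

Choose $K$ larger than all the ratios $a_\beta/b_\beta$ and
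$b_\beta/a_\beta$. For $j=1,\dots,n$, let $\om_j$ be a function of the
kind just described with
$$\om_j(v'_{2j+i})=K^i,\qquad 0\le i\le 2n-1.$$
Then $\la_{C_\beta}(\om_j)\ne 0$, and it is negative exactly when
$\om_j(v')>\om_j(w')$. For $(v,w)=(v_{m-1},v_m)$ this means that
$m\equiv 2j$, and for $(v,w)=(v_{m-2},v_m)$ that $m\equiv 2j$ or $2j+1$,
modulo $2n$. In either case it happens for at most one $j$.
\end{proof}

\section{Proof of Theorem 1}

The $2$-stacked example can be given by coordinates. Let $d\ge 5$, let
$p_1,\dots,p_d,a$ be a basis of $\R^{d+1}$, and let $x_1,\dots,x_d,y$ be
the dual basis. Indices are taken modulo $d$. For small $\ep>0$, and
$\delta$ slightly less than $2\ep$, put
$$q_i=a-\ep p_{i-1}-2\ep p_i+\sum_{r=1}^{d-2}3^r p_{i+r},
\qquad b=-a+\delta\sum_{j=1}^d p_j .$$
Write $V=\{p_1,\dots,p_d\}$, $W_i=V\setminus\{p_i\}$ and
$C_i=W_i\cup\{a,q_i,q_{i+1}\}$. Let $\De$ be the complex whose facets
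are listed in the first column below, where $1\le i\le d$.
$$
\begin{array}{l|l}
\mbox{facet} & \mbox{restriction}\\ \hline
V\cup\{a\} & \emptyset\\
C_i\setminus\{q_i\} & \{q_{i+1}\}\\
C_i\setminus\{p_{i-1}\} & \{q_i,q_{i+1}\}\\
C_i\setminus\{a\} & \{q_i,p_{i-1}\}\\
V\cup\{b\} & \{b\}\\
W_i\cup\{q_i,b\} & \{q_i,b\}
\end{array}
$$

\begin{prop}\label{two}
The complex $\De$ is a shellable $d$-ball such that
\begin{enumerate}
\item[(i)] $\De$ is a $2$-stacked triangulation of a simplicial
$d$-polytope with $2d+2$ vertices,
\item[(ii)] $\De$ has no polytopal embedding.
\end{enumerate}
\end{prop}

\begin{proof}
Order the facets row by row. Each set in the second column lies in no
earlier facet, and deleting any of its elements from its facet leaves a
subset of an earlier facet. So this order is a shelling, and
$h(\De)=(1,d+1,3d,0,\dots,0)$.

\smallskip
(i) We first show that the first four rows triangulate the pointed cone
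$P'$ spanned by all the vectors except $b$. The only linear dependence
on $C_i$ is
\begin{equation}\label{circ}
q_i+a+(2\cdot 3^{d-2}+\ep)\,p_{i-1}
 =2q_{i+1}+(3+4\ep)\,p_{i+1}+\sum_{r=2}^{d-2}3^{r-1}p_{i+r}.
\end{equation}
Hence the three listed subsets of $C_i$ triangulate the cone on $C_i$.
The facets of that cone are the sets $C_i\setminus\{\xi,\eta\}$, with
$\xi$ from the left side of (\ref{circ}) and $\eta$ from the right side.

The set $C_i\setminus\{q_i,q_{i+1}\}$ also lies in $V\cup\{a\}$, and the
form $x_i$ separates the opposite vertices $p_i$ and $q_{i+1}$. The set
$C_i\setminus\{p_{i-1},q_{i+1}\}$ equals
$C_{i-1}\setminus\{q_{i-1},p_i\}$. The form $x_i-2x_{i-1}$ vanishes on
it and separates the opposite vertices, which are again $p_i$ and
$q_{i+1}$. This accounts for three pairs $(\xi,\eta)$ for each $i$. For
each remaining pair we give a form $\psi$ vanishing on
$C_i\setminus\{\xi,\eta\}$.
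\begin{enumerate}
\item[(a)] For $(a,q_{i+1})$, let $\psi=x_i+2\ep y$.
\item[(b)] For $(q_i,p_j)$ with $j\ne i-1,i,i+1$, let
$\psi=x_i+\ep x_j/x_j(q_{i+1})$.
\item[(c)] For $(\xi,p_j)$ with $\xi\in\{a,p_{i-1}\}$ and $j\ne i-1,i$,
let $\xi^*$ be the coordinate dual to $\xi$. By (\ref{circ}), the form
$\chi=x_j+\mu\xi^*$ vanishes on $q_i-2q_{i+1}$ for some $\mu>0$ that
stays bounded as $\ep\to 0$. Then $\chi(q_i)\ge 3-\mu\ep$. Let
$\psi=x_i+2\ep\chi/\chi(q_i)$.
\end{enumerate}
In each case $\psi=x_i+O(\ep)$, and its coefficients are nonnegative. It
is positive on $p_i$, and also on $\xi$ and $\eta$, where its values
have the same sign by (\ref{circ}). It is positive on $q_l$ for
$l\ne i,i+1$, since $x_i(q_l)\ge 3$. So all these sets are facets of
$P'$ that contain no further generators. The same is true of $V$, as the
form $y$ shows. Conditions (T1) and (T2) now show that $P'$ is
triangulated as claimed, and that we have found all its facets.

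If $\delta$ were equal to $2\ep$, the forms (a) would vanish at $b$ and
the forms (b) and (c) would be positive there. For (c) with $\xi=a$,
note that $\psi(q_i)=0$ forces the coefficient of $y$ to be less than
$2\ep$. So for our $\delta$ the vector $b$ lies beyond the facets $V$
and $W_i\cup\{q_i\}$ of $P'$, and beneath all the others. Adding $b$
therefore gives the cone over a simplicial polytope, triangulated by
$\De$. By (\ref{stacked}) the ball $\De$ is $2$-stacked, and so all its
$2d+2$ vertices are vertices of the polytope.

\smallskip
(ii) Suppose that $\De$ lies in the boundary of a simplicial
$(d+1)$-polytope. Pass to its cone in $\R^{d+2}$, keeping the names of
the vertices. Since $V\cup\{a\}$ is a facet not containing $b$, the
vectors $p_1,\dots,p_d,a,b$ form a basis. Let $x_1,\dots,x_d,y,z$ be the
dual basis. The forms $z$ and $y$ define the facets $V\cup\{a\}$ and
$V\cup\{b\}$, so both are positive on every $q_i$.

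The facets $W_i\cup\{a,q_{i+1}\}$ and $W_i\cup\{b,q_i\}$ are defined by
forms $x_i+\kappa z$ and $x_i+\kappa' y$, with $\kappa,\kappa'>0$. The
first is zero at $q_{i+1}$ and positive at $q_i$. The second is zero at
$q_i$ and positive at $q_{i+1}$. Subtracting them, we get
$$\frac{z(q_i)}{y(q_i)}>\frac{\kappa'}{\kappa}>
\frac{z(q_{i+1})}{y(q_{i+1})}.$$
This cannot hold for all $i$ modulo $d$.
\end{proof}

It remains to put the steps together. For $d\ge 7$, apply Propositions
\ref{thick} and \ref{ball} with $n=d-3$. We obtain a simplicial
$d$-polytope with $5n+3=5d-12$ vertices and a $3$-stacked triangulation
in which one link is not shellable. The triangulation itself is then not
shellable. For $d\ge 5$, Proposition \ref{two} gives a simplicial
$d$-polytope with $2d+2$ vertices and a $2$-stacked triangulation that
has no polytopal embedding. By Proposition \ref{known}, in both cases
the triangulation we have built is the stacked triangulation of the
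polytope. This proves Theorem \ref{main}.

\end{document}
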